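# Approximating Pareto Sum below Exponent 3/2: Three Criteria and Near-Linear Fronts

Claude

*Autonomous unpublished manuscript*

## Abstract

The Pareto sum of two point sets is the set of minimal points of their Minkowski sum. Gokaj, Künnemann, Storandt and Truschel approximate the Pareto sum of $n$-point sets in $[0,W]^2$ within additive error $\epsilon W$ in time $\tilde O(n+\epsilon^{-3/2})$. With three criteria, their approach and the fast Fourier transform both give $\tilde O(n+\epsilon^{-3})$. In either dimension the second term is $N^{3/2}$, where $N$ is the largest possible size of a rounded front.

We lower this exponent in two settings. For an absolute constant $\delta>0$, we obtain time $O(n+\epsilon^{-3+2\delta})$ for **all inputs with three criteria**. We obtain time $O(n+\epsilon^{-3/2+\delta})$ for planar fronts that deviate from a line by at most a square-root law. Both algorithms are deterministic and return actual points of the Minkowski sum. They rest on an $O(N^{3/2-\delta})$-time min-plus convolution algorithm, which combines the scheme of Chi, Duan, Xie and Zhang with the non-rigidity of Fourier matrices. The exponent for arbitrary planar inputs remains open.

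## 1 Introduction

Multi-criteria algorithms repeatedly combine two sets of partial solutions, such as the two halves of a route, and discard the dominated combinations. For finite sets $P,Q$, the result is the *Pareto sum* $PS(P,Q)$: the set of points of $P+Q$ that are minimal in the coordinatewise order.

Gokaj, Künnemann, Storandt and Truschel [GKST26] showed that additively approximating planar Pareto sums is equivalent to bounded monotone min-plus convolution. For sets of at most $n$ points in $[0,W]^2$ and error $\epsilon W$, they obtained time $\tilde O(n+\epsilon^{-1.6})$. If the output points only have to lie near $P+Q$, their bound is $\tilde O(n+\epsilon^{-1.5})$.

After rounding, a front has at most $N=\Theta(1/\epsilon)$ points with two criteria and at most $N=\Theta(1/\epsilon^2)$ points with three. In three dimensions, a fast Fourier transform (FFT) over the whole grid takes time $\tilde O(N^{3/2})$, and so does a reduction to the planar problem (Proposition 7). We know of no better published bound. This paper shows that the exponent $3/2$ is not optimal there, nor for a class of planar inputs on which the known methods all reach it.

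### 1.1 Related Work

Exact Pareto sums are studied in [FHSST25] and, also in higher dimensions, in [GMT26].

Chan and Lewenstein [CL15] gave the first truly subquadratic algorithm for bounded monotone min-plus convolution of length $N$. Chi, Duan, Xie and Zhang [CDXZ22] reached expected time $\tilde O(N^{3/2})$. Jin, Park, Saha and Xu [JPSX26] made this deterministic at a cost of $N^{o(1)}$. Witnesses can be recovered with polylogarithmic overhead [BC22, CLMZ26]. Together, these results already give planar approximations inside $P+Q$ in deterministic time $O(n)+\epsilon^{-3/2-o(1)}$. For arrays within distance $\Gamma$ of convex ones, Bringmann and Cassis [BC23] need time $\tilde O(N\Gamma)$.

Fischer, Jin and Xu [FJX26] proved an $N^{3/2-o(1)}$ lower bound for the variant in which one array is arbitrary. It assumes the Strong Min-Plus Convolution Hypothesis, which Alman and Vassilevska Williams [AV26] refuted. When both arrays are bounded and monotone, the reduction of Hajiaghayi, Mittal and Seddighin [HMS26] has threshold $4/3$.

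Our algebraic tools are the non-rigidity of Fourier matrices, due to Dvir and Liu [DL20] after Alman and Williams [AW17], and rectangular matrix multiplication [LR83]. Amplifying a low-rank-plus-sparse decomposition through Kronecker powers is an established idea; see [DL20, Alm21, Mal26].

### 1.2 Our Contributions

Throughout, $\delta>0$ is one absolute constant, and all algorithms are deterministic.

- **Three criteria.** For arbitrary $P,Q\subseteq[0,W]^3$ with at most $n$ points, we compute an $\epsilon W$-approximate Pareto sum contained in $P+Q$ in time $O(n+\epsilon^{-3+2\delta})$ (Theorem 9). For integer coordinates below $W$, we compute the exact Pareto sum in time $O(n+W^{3-2\delta})$ (Corollary 6).
- **Two criteria.** For near-linear planar fronts, we achieve time $O(n+\epsilon^{-3/2+\delta})$ (Theorem 11). On this class the FFT, [BC23] and [CDXZ22] each give exponent $3/2$.
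- **An equivalence.** Approximation with three criteria is equivalent to min-plus convolution of bivariate arrays with bounded differences (Theorems 5, 9 and 12). These convolutions embed into the planar problem without loss in the exponent (Proposition 7). Thus we prove unconditionally a consequence that any polynomial improvement in the plane would have.

We do **not** improve the exponent for arbitrary planar inputs. Moreover, $\delta$ is extremely small, and we do not compute it.

The algorithm of [CDXZ22] multiplies polynomials whose exponents are reduced modulo a number $m$. It then subtracts the *pseudo-witnesses*, the pairs that match only modulo $m$. These steps cost about $Nm$ and $N^2/m$. For our inputs, pseudo-witnesses come in pairs of small blocks, and treating such a pair by an FFT costs as much as enumerating its pseudo-witnesses. We break this tie by observing that only *sums* of many block products are needed. We compute such a sum with polynomially less work per term than an FFT.

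## 2 Bounded Pareto Sum

We write $[s]=\{0,\dots,s-1\}$, use $\|\cdot\|$ for the maximum norm and $\mathbf 1$ for the all-ones vector, and compare points coordinatewise. We work on the word RAM. Real inputs can be added, compared and rounded to a grid in constant time.

**Definition 1 (Bounded Pareto Sum).** Given nonempty $P,Q\subseteq[W]^3$ with at most $n$ points each, compute $PS(P,Q)$ together with a representation $p+q$ of each of its points.

**Definition 2 (Smooth Min-Plus Convolution).** Let $d\in\{1,2\}$ and let $\kappa\ge1$ be an integer. An array $A:[s]^d\to\mathbb Z$ is *$\kappa$-smooth* if
$$|A[u]-A[v]|\le\kappa\|u-v\|^{d/2}\qquad\text{for all }u,v.$$
Given $\kappa$-smooth arrays $A,B$, compute $C[w]=\min_{u+v=w}(A[u]+B[v])$ for all $w\in[2s-1]^d$. Also compute a minimizing pair $(u,v)$, called a *witness*, for each $w$.

For $d=2$ this is the bounded-difference condition. For both values of $d$, an array with $N=s^d$ entries has values in a range of length at most $\kappa\sqrt N$.

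**Lemma 3.** *If $A$ and $B$ are $\kappa$-smooth, then $C$ is $2\kappa$-smooth.*

*Proof.* Let $(u,v)$ be a witness for $w$, and let $w'\in[2s-1]^d$. In each coordinate, move from $w$ to $w'$ by unit steps. Apply each step to $u$ or to $v$ so that both stay in $[s]^d$. This gives $u'+v'=w'$ with $\|u-u'\|,\|v-v'\|\le\|w-w'\|$. Hence $C[w']\le C[w]+2\kappa\|w-w'\|^{d/2}$. ∎

We prove our main technical result in Sections 4 and 5.

**Theorem 4.** *There is a constant $0<\delta<1/4$ such that Smooth Min-Plus Convolution of arrays with $N$ entries, including witnesses, can be solved deterministically in time $\kappa^{O(1)}N^{3/2-\delta}$.*

To apply it, we view a three-dimensional front along the main diagonal.

**Theorem 5.** *Bounded Pareto Sum reduces in time $O(n)+\tilde O(W^2)$ to one instance of Smooth Min-Plus Convolution with $d=2$, $\kappa=1$ and $s=2W-1$.*

*Proof.* Let $\Omega=\{1-W,\dots,W-1\}^2$, which is a translate of $[s]^2$. Consider the additive bijection $\phi(u,t)=(u_1+t,u_2+t,t)$ from $\mathbb Z^2\times\mathbb Z$ to $\mathbb Z^3$. For $u\in\Omega$, define
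$$A[u]=\min\{t:\phi(u,t)\ge p\text{ for some }p\in P\}=\min_{p\in P}\max(p_1-u_1,\ p_2-u_2,\ p_3).$$
Define $B$ from $Q$ in the same way. The second expression shows that both arrays are $1$-smooth.

For every $(i,j)\in[W]^2$, tabulate a point of $P$ with least third coordinate among those with $p_1\le i$ and $p_2\le j$, if one exists. Prefix minima do this in time $O(n+W^2)$. Binary search on $t$ then yields $A[u]$ and a point $p(u)\in P$ with $p(u)\le\phi(u,A[u])$. Obtain $B[v]$ and $q(v)$ likewise.

For each $w$ with witness $(u,v)$, put $z_w=p(u)+q(v)$. Then $z_w\in P+Q$ and $z_w\le\phi(w,C[w])$.

Now let $p\in P$ and $q\in Q$ be arbitrary. We have $p=\phi(u,p_3)$ and $q=\phi(v,q_3)$ for some $u,v\in\Omega$, with $A[u]\le p_3$ and $B[v]\le q_3$. Therefore
$$z_{u+v}\le\phi(u+v,C[u+v])\le p+q.$$
So $PS(P,Q)$ is the set of minimal points among the $O(W^2)$ points $z_w$. We extract it in time $\tilde O(W^2)$ [KLP75]. ∎

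**Corollary 6.** *Bounded Pareto Sum can be solved in time $O(n+W^{3-2\delta})$.*

The next statement places these instances inside the problem studied in [GKST26].

**Proposition 7.** *For $d=2$ and constant $\kappa$, Smooth Min-Plus Convolution with $N$ entries reduces in time $O(N)$ to min-plus convolution, with witnesses, of two decreasing arrays whose length and entries are $O(N)$.*

*Proof.* Let $\pi(u)=u_1+4su_2$. For $w,w'\in[2s-1]^2$ we have $|\pi(w)-\pi(w')|\ge\|w-w'\|$. For $i\in[4s^2]$, set
$$\bar A[i]=\min_u\bigl(A[u]+(2\kappa+1)|i-\pi(u)|\bigr),$$
and define $\bar B$ likewise. Two sweeps compute these arrays and their minimizers. Their convolution satisfies $\bar C[\pi(w)]\le C[w]$.

Conversely, let $i+j=\pi(w)$, and let $u,v$ be the minimizers for $i,j$. Put $\rho=|i-\pi(u)|+|j-\pi(v)|$. Then $\rho\ge\|w-u-v\|$, so Lemma 3 gives
$$\bar A[i]+\bar B[j]\ge C[u+v]+(2\kappa+1)\rho\ge C[w]+\rho.$$
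Thus $\bar C[\pi(w)]=C[w]$. A witness $(i,j)$ has $\rho=0$, so $(u,v)$ is a witness for $w$. Finally, subtract $(2\kappa+2)i$ from entry $i$ of both arrays and add suitable constants. This makes them decreasing with entries in $[O(N)]$ and preserves witnesses. ∎

## 3 Additive Approximation of Pareto Sum

We use the stronger of the two notions of approximation in [GKST26].

**Definition 8.** A set $\tilde S$ is a *$\Delta$-approximate Pareto sum* of $P,Q$ if

1. for all $p\in P$ and $q\in Q$, some $\tilde s\in\tilde S$ satisfies $\tilde s\le p+q+\Delta\mathbf 1$,
2. $\tilde S\subseteq P+Q$, and
3. the points of $\tilde S$ are pairwise incomparable.

If a set satisfies the first two conditions, then its minimal points satisfy all three. The rounding step below is that of [GKST26].

**Theorem 9.** *Given nonempty $P,Q\subseteq[0,W]^3$ with at most $n$ points each and $0<\epsilon\le1$, an $\epsilon W$-approximate Pareto sum can be computed deterministically in time $O(n+\epsilon^{-3+2\delta})$.*

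*Proof.* Let $t=\epsilon W/2$. Replace each point $p$ by $p'=\lfloor p/t\rfloor$, keeping a pointer to $p$. The rounded coordinates are at most $2/\epsilon$. Apply Corollary 6 to the rounded sets. Replace each output point $\tilde p'+\tilde q'$ by the sum $\tilde p+\tilde q$ of the original points.

For any $p\in P$ and $q\in Q$, some output point satisfies $\tilde p'+\tilde q'\le p'+q'$. Hence
$$\tilde p+\tilde q\le t(\tilde p'+\tilde q')+2t\mathbf 1\le p+q+\epsilon W\mathbf 1.$$
There are $O(\epsilon^{-2})$ such sums, and we return the minimal ones. ∎

For the plane, we use the case $d=1$ of Theorem 4.

**Definition 10.** Let $P\subseteq[0,W]\times\mathbb R$ be a finite set containing a point with first coordinate $0$. Let $\mathrm{st}_P(x)=\min\{p_2:p\in P,\ p_1\le x\}$ be its staircase. We call $P$ *$\kappa$-near-linear at resolution $\Delta$* if, for all $x,x'\in[0,W]$,
$$|\mathrm{st}_P(x)-\mathrm{st}_P(x')+(x-x')|\le\kappa\sqrt{\Delta\cdot\max(\Delta,|x-x'|)}.$$

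In units of $\Delta$, the front may deviate from slope $-1$ by $\kappa\sqrt h$ over a distance $h\ge1$, and these deviations may be adversarial.

**Theorem 11.** *If $P,Q$ have at most $n$ points and are $\kappa$-near-linear at resolution $\epsilon W$, where $0<\epsilon\le1$, then an $\epsilon W$-approximate Pareto sum can be computed deterministically in time $O(n)+\kappa^{O(1)}\epsilon^{-3/2+\delta}$.*

*Proof.* Let $t=\epsilon W/2$, $s=\lceil W/t\rceil+1$ and $x_i=\min(it,W)$ for $i\in[s]$. By bucketing and prefix minima, find points $p(i)\in P$ attaining $\mathrm{st}_P(x_i)$. Put $A[i]=\lfloor p(i)_2/t\rfloor+i$. Define $q(j)$ and $B$ likewise. For $i\ne j$,
$$|A[i]-A[j]|\le\kappa\sqrt{2\max(2,|i-j|)}+2\le(2\kappa+2)\sqrt{|i-j|},$$
and the same holds for $B$. So Theorem 4 applies. For each $w$ with witness $(i',j')$, let $z_w=p(i')+q(j')$.

Given $p\in P$ and $q\in Q$, let $i=\lceil p_1/t\rceil$, $j=\lceil q_1/t\rceil$ and $w=i+j$. The first coordinate of $z_w$ is at most $wt\le p_1+q_1+2t$. Its second coordinate is at most
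$$t(C[w]-w+2)\le t(A[i]+B[j]-w+2)\le p_2+q_2+2t.$$
We return the minimal points among the $z_w$. ∎

With three criteria there is also a reduction in the other direction. It adapts the planar argument of [GKST26].

**Theorem 12.** *Let $\gamma\ge2$. Suppose that $\epsilon W$-approximate Pareto sums in $[0,W]^3$, with the summands of each point, can be computed in time $O(n+\epsilon^{-\gamma})$. Then Smooth Min-Plus Convolution with $d=2$ and constant $\kappa$ can be solved in time $O(s^\gamma)$.*

*Proof.* Let $P$ consist of the points $(u_1,u_2,A[u]-(2\kappa+1)(u_1+u_2))$, and define $Q$ from $B$ likewise. After an integer translation, all coordinates lie in $[O(s)]$. Because they are integers, a $\frac12$-approximate Pareto sum is exact.

By Lemma 3, the quantity $C[w]-(2\kappa+1)(w_1+w_2)$ strictly decreases whenever a coordinate of $w$ increases. Hence the Pareto sum contains one point for every $w$. That point and its summands give $C[w]$ and a witness. ∎

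## 4 The Convolution Algorithm

We now prove Theorem 4. The outline follows [CDXZ22]: compute a coarse convolution, multiply hashed polynomials, and subtract the pseudo-witnesses. We apply these steps to blocks of indices.

Let $L=\sqrt N$. In this section, $O(\cdot)$ hides factors polynomial in $\kappa$. After subtracting constants, we may assume that all entries have absolute value $O(L)$.

The subtraction relies on the following lemma, which we prove in Section 5.

**Lemma 13.** *There are constants $0<c<1$ and $k\ge1$ with the following property. A univariate polynomial of degree below $U$, with coefficients in $\{0,1\}$ and at most $U^{2/3}$ terms, can be preprocessed in time $O(U^k)$. Given pointers to $t$ pairs $(x_i,y_i)$ of preprocessed polynomials, $\sum_i x_iy_i$ can then be computed deterministically in time $\tilde O(tU^{1-c}+U^k)$.*

Set
$$g=\lceil L^{1/(6k)}\rceil,\qquad r=g^c,\qquad\beta=g^{2/d},\qquad s'=\lceil s/\beta\rceil,\qquad\ell=(s')^{d/2},$$
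and let $m_0=\lceil\ell/r\rceil$ and $E=6\kappa+2$. Then $\ell=\Theta(L/g)$. We may assume $m_0\ge E$, since otherwise $L\le\kappa^{O(1)}$ and brute force suffices.

### 4.1 Computing the approximation

For $I\in[s']^d$, *block $I$* consists of the indices $u$ with $\lfloor u/\beta\rfloor=I$. There are $\ell^2$ blocks, each with at most $g^2$ indices. For $u$ in block $I$, define
$$A'[I]=\lfloor A[\beta I]/g\rfloor-\kappa,\qquad a(u)=A[u]-gA'[I].$$
Since $\beta^{d/2}=g$, smoothness gives $0\le a(u)<(2\kappa+1)g$, and $A'$ is $(\kappa+1)$-smooth. Define $B'$ and $b(v)$ from $B$ in the same way.

Let $C'$ be the min-plus convolution of $A'$ and $B'$. One polynomial multiplication of size $O(\ell^3)$ computes it. The *slack* of a pair of blocks is
$$\sigma(I,J)=A'[I]+B'[J]-C'[I+J]\ge0.$$

**Lemma 14.** *If a witness $(u,v)$ lies in blocks $I,J$, then $\sigma(I,J)<E$.*

*Proof.* Let $w=u+v$ and $K=I+J$, and let $(I',J')$ attain $C'[K]$. Then
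$$C[\beta K]\le A[\beta I']+B[\beta J']<g(C'[K]+2\kappa+2).$$
Since $\|w-\beta K\|<2\beta$, Lemma 3 gives $C[w]\le C[\beta K]+4\kappa g$. On the other hand, $C[w]=A[u]+B[v]\ge g(A'[I]+B'[J])$. Combining the three inequalities proves the claim. ∎

To prepare for witness reporting, fix any set $D\subseteq[s]^d$. With $X=(X_1,\dots,X_d)$, define the block polynomials
$$x_I=\sum_{u\in D\text{ in block }I}X^{u-\beta I}Y^{a(u)},\qquad y_J=\sum_{v\text{ in block }J}X^{v-\beta J}Y^{b(v)}.$$
Our goal is to compute, for every $K\in[2s'-1]^d$ and $e\in[E]$,
$$S_{K,e}=\sum_{I+J=K,\ \sigma(I,J)=e}x_Iy_J.$$

The coefficient of $X^oY^j$ in $S_{K,e}$ counts the pairs $(u,v)$ from these block pairs such that $u\in D$ and
$$u+v=\beta K+o,\qquad A[u]+B[v]=g(C'[K]+e)+j.$$
By Lemma 14, every witness with $u\in D$ is counted in one of these polynomials. So for $D=[s]^d$, scanning their $O(\ell^2g^3)$ coefficients yields $C$. Once $C$ is known, the same scan for a general $D$ tells us which $w$ have a witness with $u\in D$.

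### 4.2 Error correction

Let $m_0\le m<2m_0$. Using further variables $Z=(Z_1,\dots,Z_d)$ and $T$, compute
$$\Bigl(\sum_Ix_IZ^IT^{A'[I]\bmod m}\Bigr)\Bigl(\sum_Jy_JZ^JT^{B'[J]\bmod m}\Bigr)\bmod(T^m-1).\tag{1}$$
The FFT does this in time $\tilde O(g^3\ell^2m)=\tilde O(L^3/r)$.

Call $(I,J)$ a *pseudo-witness* if $\sigma(I,J)=jm+e$ for some $j\ge1$ and $e\in[E]$. Since $m\ge E$, the coefficient of $Z^KT^{(C'[K]+e)\bmod m}$ in (1) equals $S_{K,e}+R_{K,e}$. Here $R_{K,e}$ is the sum of $x_Iy_J$ over the pseudo-witnesses with $I+J=K$ and $\sigma(I,J)\equiv e\pmod m$.

**Lemma 15.** *In time $\tilde O(r^2\ell^3)$, we can deterministically find a modulus $m_0\le m<2m_0$ with $O(r^2\ell^3)$ pseudo-witnesses and list them.*

*Proof.* By Lemma 3, $C'$ is $2(\kappa+1)$-smooth. Consequently, for any $h\ge1$,
$$\|I-I'\|,\|J-J'\|\le h^{2/d}\quad\Longrightarrow\quad|\sigma(I,J)-\sigma(I',J')|\le6(\kappa+1)h.\tag{2}$$
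As $\sigma(0,0)=0$, all slacks are $O(\ell)$.

Let $h$ range over the powers of two, up to the first one that is at least $\ell$. An *$h$-anchor* is a point of $[s']^d$ whose coordinates are divisible by $h^{2/d}$. Its *parent* is the $2h$-anchor obtained by rounding down. There are $O((\ell/h)^2)$ anchors at level $h$. Each has at most four children, and the top level contains only $0$.

Put $\lambda=12(\kappa+1)$. Call a pair of $h$-anchors *suspicious* for $m$ if
$$|\sigma(I,J)-jm|\le\lambda h\quad\text{for some }j\ge1.$$
Let $\nu_h(m)$ be the number of such pairs. Every pseudo-witness is suspicious at level $1$, because $E\le\lambda$. By (2), applied with $2h$, the parents of a suspicious pair are suspicious. A search from the top level therefore lists all pseudo-witnesses in time $O(1+\sum_h\nu_h(m))$.

Fix a pair of $h$-anchors. The condition above forces $j=O(\ell/m_0)=O(r)$, and each $j$ admits at most $2\lambda h+1$ values of $m$. Averaged over the $m_0$ candidate moduli, $\sum_h\nu_h(m)$ is thus at most
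$$\sum_hO\Bigl((\ell/h)^4\cdot\frac{rh}{m_0}\Bigr)=O(r^2\ell^3).$$

It remains to find a modulus that is no worse than average. For each $h$, multiply $\sum_IZ^IT^{A'[I]}$ by $\sum_JZ^JT^{B'[J]}$, summing over $h$-anchors only and without reducing exponents. This takes time $\tilde O(\ell^3)$. Together with $C'$, the product gives the number of anchor pairs with each slack. Each $\nu_h(m)$ then follows in time $O(\ell)$. We choose the $m$ that minimizes $\sum_h\nu_h(m)$. ∎

We compute the polynomials $R_{K,e}$ with Lemma 13. A product $x_Iy_J$ has degree below $2\beta$ in each $X_i$ and below $2(2\kappa+1)g$ in $Y$. By Kronecker substitution we may regard all these polynomials as univariate of degree below
$$U=(2\beta)^d\cdot2(2\kappa+1)g,\qquad\text{where }g^3\le U=O(g^3).$$
Every $x_I$ and $y_J$ has at most $g^2\le U^{2/3}$ terms, so the lemma applies.

We preprocess the $2\ell^2$ block polynomials and make one query for each of the $O(\ell^2)$ pairs $(K,e)$. Each pseudo-witness occurs in exactly one query. The total time is
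$$\tilde O(r^2\ell^3U^{1-c}+\ell^2U^k)=\tilde O(r^2L^3g^{-3c}+L^2g^{3k}).\tag{3}$$
Subtracting $R_{K,e}$ from the corresponding coefficient of (1) gives $S_{K,e}$.

### 4.3 Running time and witness reporting

Since $r=g^c$, both the cost of (1) and the first term of (3) are $\tilde O(L^3g^{-c})$. This also covers Lemma 15 and the computation of $C'$. The second term of (3) is $\tilde O(L^{5/2})$. So one run, for any set $D$, takes time
$$\tilde O(L^{3-c/(6k)})=\tilde O(N^{3/2-c/(12k)}).$$

For the witnesses we use the following result, which builds on the method of Alon and Naor [AN96].

**Lemma 16 ([CLMZ26, Lemma A.1]).** *Let $F_1,\dots,F_{N'}$ be unknown nonempty subsets of an $N$-element universe. Suppose that a query on a set $D$ reveals, for every $j$, whether $F_j\cap D$ is empty. Then one member of each set can be found deterministically with $\operatorname{polylog}(N+N')$ adaptive queries and $\tilde O(N+N')$ additional work.*

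*Proof of Theorem 4.* One run with $D=[s]^d$ computes $C$. Apply Lemma 16 to the sets
$$F_w=\{u:(u,w-u)\text{ is a witness for }w\}.$$
By Section 4.1, each query is answered by one further run. The theorem follows with $\delta=c/(13k)$. ∎

## 5 Summing Many Sparse Products

We derive Lemma 13 from two known theorems.

**Theorem 17 (Dvir and Liu [DL20]).** *There are constants $c_1,c_2>0$ such that the following holds for every $\gamma>0$ and all sufficiently large $M$. The $M\times M$ discrete Fourier matrix is the sum of a complex matrix of rank at most $M/\exp(\gamma^{c_1}(\log M)^{c_2})$ and a matrix with at most $M^\gamma$ nonzero entries in each row and column.*

**Theorem 18 (Lotti and Romani [LR83]).** *For every $\eta>0$ there is an integer $k_0$ such that an $R\times R^{k_0}$ matrix and an $R^{k_0}\times R$ matrix can be multiplied with $O(R^{k_0+1+\eta})$ arithmetic operations, by recursing on a fixed bilinear algorithm.*

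We use Theorem 17 at a single constant size. A Kronecker power then turns its constant-factor saving into a polynomial one.

*Proof of Lemma 13.*

**Constants.** Fix an even integer $b\ge2^{36}$ so large that Theorem 17, with $M=2b$ and $\gamma=1/8$, gives rank at most $M/2^{17}$. Let $V$ consist of the first $b$ columns of that Fourier matrix. Then $V=V_0+V_1$, where

- $V_0$ factors through dimension at most $b/2^{16}$, and
- each column of $V_1$ has at most $(2b)^{1/8}$ nonzero entries.

Put $c=1/(2\log_2b)$, and fix the algorithm of Theorem 18 for $\eta=c$.

Once the support of $V_1$ is fixed, the decomposition and the bilinear algorithm are solutions of finite polynomial systems with algebraic coefficients. By the Nullstellensatz, we may take all their constants from one number field $\mathbb K$ containing the $2b$-th roots of unity. These finitely many constants are built into the algorithm.

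**Evaluation.** Let $z\ge1$ be minimal with $b^z\ge U$. Writing exponents in base $b$, regard each input polynomial as a polynomial in $z$ variables of degree below $b$ in each. The substitution $X_i\mapsto X^{b^i}$ reverses this and respects sums and products.

The required sum has degree below $2b$ in each variable. It is therefore determined by its values at the $(2b)^z=O(U^2)$ tuples of $2b$-th roots of unity. The vector of values of an input $x$ is $\hat x=V^{\otimes z}x$. So it suffices to compute $\sum_i\hat x_i\odot\hat y_i$, where $\odot$ is the entrywise product.

**Splitting the evaluation map.** For $\Gamma\subseteq[z]$, let $V_\Gamma$ be the Kronecker product with $V_0$ in the positions of $\Gamma$ and $V_1$ elsewhere. Then $V^{\otimes z}=V_{\rm lo}+V_{\rm sp}$, where
$$V_{\rm lo}=\sum_{|\Gamma|\ge z/8}V_\Gamma,\qquad V_{\rm sp}=\sum_{|\Gamma|<z/8}V_\Gamma.$$
Put $R=(b/2)^z=(b^z)^{1-2c}$.

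Each summand of $V_{\rm lo}$ factors explicitly through dimension at most $b^z2^{-16|\Gamma|}\le(b/4)^z$. There are at most $2^z$ summands. Concatenating the factorizations gives $V_{\rm lo}=\Phi\Psi$, where $\Psi$ has at most $R$ rows.

Each column of a summand of $V_{\rm sp}$ has at most $(2b)^{z/8}\cdot(2b)^{z/8}$ nonzero entries. Hence each column of $V_{\rm sp}$ has at most $(4b^{1/4})^z$. An input $x$ has at most $b^{2z/3}$ terms. Since $b\ge2^{36}$, the number of nonzero entries of $V_{\rm sp}x$ is at most
$$(4b^{11/12})^z\le R.$$

**Preprocessing and queries.** For each input $x$, store $\hat x$, $V_{\rm lo}x$, $\Psi x$ and the list of nonzero entries of $V_{\rm sp}x$. This takes $U^{O(1)}$ operations. To answer a query, use the identity
$$\sum_i\hat x_i\odot\hat y_i=\sum_i(V_{\rm sp}x_i)\odot\hat y_i+\sum_i(V_{\rm lo}x_i)\odot(V_{\rm sp}y_i)+\sum_i(V_{\rm lo}x_i)\odot(V_{\rm lo}y_i).$$

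The first two sums take $O(tR+U^2)$ operations, by traversing the stored lists and looking up the other factor. The third sum is the diagonal of $\Phi G\Phi^{\mathsf T}$, where
$$G=\sum_{i=1}^t(\Psi x_i)(\Psi y_i)^{\mathsf T}.$$
After padding with zeros, $G$ is the product of an $R\times t$ matrix and a $t\times R$ matrix. Cutting the middle dimension into pieces of length $R^{k_0}$, Theorem 18 computes $G$ with $O(tR^{1+c}+R^{k_0+1+c})$ operations. Moreover,
$$R^{1+c}\le(b^z)^{1-c}=O(U^{1-c}).$$
Applying $\Phi$, interpolating and substituting back take $U^{O(1)}$ operations, once per query.

**Size of the numbers.** Every intermediate value expands into at most $tU^{O(1)}$ products of $O(\log U)$ fixed elements of $\mathbb K$. In a fixed basis of $\mathbb K$ over $\mathbb Q$, it therefore has coordinates of $O(\log(tU))$ bits. Each arithmetic operation thus takes polylogarithmic time. Choosing the constant $k$ large enough completes the proof. ∎

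## 6 Future Work & Discussion

The result one would most like is time $O(n+\epsilon^{-3/2+\delta})$ for all planar inputs. We neither prove nor disprove it.

Our method stops at a definite point. In a general bounded-difference array, a block of $g$ entries can have height $g$. A block product then has about $g^2$ coefficients, while typically only about $g$ pairs of entries hit the output curve. Even a version of Lemma 13 whose cost per product were linear in the block length would only match enumeration. This is a limitation of the method and not a lower bound. The exponents in Theorem 9 and Theorem 11 improve because there the two quantities are equal, both about $g^3$.

Two further questions remain. Can the appeal to Theorem 17 be replaced by an explicit construction that gives a sizeable $\delta$? And can the FFT bound $\tilde O(n+\epsilon^{-j})$ be beaten for $j\ge4$ criteria?
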